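\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amsfonts, amssymb, enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The exact range of the $p$-energy lower bounds for vector chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cE_p^+(G)$ and $\cE_p^-(G)$ be the positive and negative $p$-energies of a graph $G$, and let $\kappa_p(G)$ be the larger of their two ratios. Elphick, Jayarajan and Kannan showed that
\[
1+\kappa_p(G)^{\frac{1}{|p-1|}}
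\]
is a lower bound for the strict vector chromatic number $\chi_{sv}(G)$ when $p\ge2$, and gave counterexamples for $p<3/2$. We extend their theorem to every $p\ge 2-1/\chi_{sv}(G)$, and prove that $\chi_{sv}(G)\ge1+\kappa_p(G)$ for $1<p<2$. We then determine the exponents for which their bound holds for all graphs. For the strict and the rigid vector chromatic numbers these are exactly the reals $p\ge2$, and for $1<p<2$ the bound fails by a polynomial factor. For the vector chromatic number $\chi_v(G)$ they are exactly the integers $p\ge2$. For non-integer $p>3/2$, no function of $\chi_v(G)$ bounds $\kappa_p(G)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a simple graph with at least one edge and $A$ is its unweighted adjacency matrix. For a real symmetric matrix $M$ with eigenvalues $\lambda_i$ and for $p\ge0$, write
\[
\cE_p^+(M)=\sum_{\lambda_i>0}\lambda_i^p,\qquad \cE_p^-(M)=\sum_{\lambda_i<0}|\lambda_i|^p .
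\]
If $M$ is nonzero and has zero diagonal, then both sums are positive, and we put
\[
\rho_p(M)=\frac{\cE_p^+(M)}{\cE_p^-(M)},\qquad \kappa_p(M)=\max\left\{\rho_p(M),\frac1{\rho_p(M)}\right\}.
\]
When $M=A$ we write $G$ in place of $M$. The numbers $\cE_p^\pm(G)$ are the positive and negative $p$-energies of $G$.

We compare these quantities with three relaxations of the chromatic number; see \cite{KMS,WEA}.

\begin{definition}
Let $k\ge2$ be real. An assignment of unit vectors $t_u$ to the vertices of $G$ is a \emph{vector $k$-coloring} if $\ip{t_u}{t_v}\le-1/(k-1)$ for every edge $uv$. It is \emph{strict} if equality holds for every edge. It is \emph{rigid} if it is strict and $\ip{t_u}{t_v}\ge-1/(k-1)$ for all vertices $u,v$. The least $k$ for which such colorings exist are denoted by $\chi_v(G)$, $\chi_{sv}(G)$ and $\chi_{rv}(G)$, respectively.
\end{definition}

The parameter $\chi_{sv}(G)$ is the Lov\'asz theta function of the complement of $G$ \cite{KMS}. With $\xi_f$ denoting the projective rank, one has
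\[
\chi_v(G)\le\chi_{sv}(G)\le\chi_{rv}(G)\le\xi_f(G)\le\chi_f(G)\le\chi(G).
\]
For a parameter $f$ in this chain, consider the inequality
\begin{equation}\label{eq:main}
f(G)\ge1+\kappa_p(G)^{\frac1{|p-1|}},
\end{equation}
whose right-hand side at $p=1$ is defined as a limit. The case $f=\chi$, $p=2$ is due to Ando and Lin \cite{AndoLin}, and Coutinho, Spier and Zhang \cite{CSZ} strengthened it to $f=\chi_v$. Elphick, Tang and Zhang \cite{ETZ} proved \eqref{eq:main} for $f=\xi_f$ and all $p\ge0$. They observed that for $C_5$ the right-hand side exceeds $\chi_v(C_5)=\sqrt5$ when $0\le p\le1.154$, and they conjectured that \eqref{eq:main} holds for $f=\chi_v$ whenever $p\ge2$. The strongest earlier result for the vector parameters is the following.

\begin{thm}[Elphick, Jayarajan and Kannan {\cite[Theorems 2.2, 3.1 and 4.2]{EJK}}]\label{thm:EJK}
Inequality \eqref{eq:main} holds for $f=\chi_{sv}$ if $p\ge2$. It holds for $f=\chi_v$ if $p\ge2$ is an integer, or if $p\ge\max\{2,|V(G)|-1\}$. For each $1<p<3/2$ there is a graph for which it fails with $f=\chi_{sv}$.
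\end{thm}

The same authors announce counterexamples for $f=\chi_v$ at every non-integer $p>2$, and defer the construction to a later paper \cite[Remark 4.3]{EJK}. Their results leave the interval $3/2\le p<2$ undecided for all three vector parameters, and their counterexamples for $\chi_{sv}$ say nothing directly about $\chi_{rv}$. We obtain the complete classification.

\begin{thm}\label{thm:class}
Let $p\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f$ be $\chi_{sv}$ or $\chi_{rv}$. Then \eqref{eq:main} holds for every graph if and only if $p\ge2$.
\item Let $f=\chi_v$. Then \eqref{eq:main} holds for every graph if and only if $p$ is an integer and $p\ge2$.
\end{enumerate}
\end{thm}

The ``if'' statements are contained in Theorem~\ref{thm:EJK}. The failure in (b) for non-integer $p>2$ is the statement announced in \cite{EJK}; we give an independent proof with a much stronger conclusion.

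In Section~\ref{sec:sv} we show that, for an individual graph, the bound for $\chi_{sv}$ remains valid down to $p=2-1/\chi_{sv}(G)$, and we give a replacement for it when $p>1$ is smaller. Section~\ref{sec:weights} shows that for non-integer $p>1$ real edge weights can be simulated by unweighted graphs. In Section~\ref{sec:vc} we use this to prove that $\kappa_p$ is unbounded on graphs of bounded vector chromatic number, for each non-integer $p>3/2$. Section~\ref{sec:counter} constructs counterexamples for $\chi_{rv}$ at every $1<p<2$ and completes the proof of Theorem~\ref{thm:class}.

\section{Strict vector chromatic number}\label{sec:sv}

For $1<p<2$ and $k\ge2$ define
\[
\beta_p(k)=\max_{1\le a\le k-1}a^{p-1}(k-a)^{2-p}=
\begin{cases}
(k-1)^{p-1}, & p\ge2-\frac1k,\\[2pt]
k\,(p-1)^{p-1}(2-p)^{2-p}, & 1+\frac1k\le p\le2-\frac1k,\\[2pt]
(k-1)^{2-p}, & p\le1+\frac1k.
\end{cases}
\]
The first expression shows that $\beta_p(k)\le k-1$. For a real vector $x$, let $x^+$ and $x^-$ be its entrywise positive and negative parts. The next lemma is a counterpart for $p<2$ of \cite[Lemma 2.1]{EJK}. The convexity of $t^{p-1}$, which is used there, is no longer available.

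\begin{lem}\label{lem:stoch}
Let $P$ be a symmetric stochastic matrix, and suppose that $Px=-\alpha x$ with $0<\alpha\le1$. Put $k=1+1/\alpha$. Then, for $1<p<2$,
\[
\norm{x^+}_p^p\le\beta_p(k)\norm{x^-}_p^p .
\]
\end{lem}

\begin{proof}
\setcounter{claim}{0}
Put $s=p-1$, $u=x^+$, $v=x^-$, $U=\norm{u}_p^p$ and $V=\norm{v}_p^p$. For indices with $x_i>0>x_j$ set
\[
w_{ij}=P_{ij}u_i^p,\qquad t_{ij}=v_j/u_i .
\]
All sums involving $w_{ij}$ are over these pairs. We use the hypothesis in the form $Pu+\alpha u=Pv+\alpha v$.

\begin{claim}\label{cl:moments}
$\sum w_{ij}\le U$ and $\sum w_{ij}t_{ij}\ge\alpha U$.
\end{claim}
\begin{proof}
The first inequality holds because the row sums of $P$ equal $1$. If $x_i>0$, then $(Pv)_i=(Pu)_i+\alpha u_i\ge\alpha u_i$. Hence $\sum w_{ij}t_{ij}=\sum_iu_i^s(Pv)_i\ge\alpha U$.
\end{proof}

\begin{claim}\label{cl:cost}
For $0\le\theta\le1$, we have $\sum w_{ij}\bigl(t_{ij}^{s+1}+\theta t_{ij}^s\bigr)\le(1+\theta\alpha)V$.
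\end{claim}
\begin{proof}
Let $S=\sum w_{ij}t_{ij}^{s+1}=\sum_{x_i>0>x_j}P_{ij}v_j^p$, so that $S\le V$. If $x_j<0$, then $(Pu)_j=\alpha v_j+(Pv)_j$. Young's inequality $v_j^sv_l\le(sv_j^p+v_l^p)/p$ and the symmetry of $P$ give
\begin{align*}
\sum w_{ij}t_{ij}^s=\sum_jv_j^s(Pu)_j&=\alpha V+\sum_{x_j,x_l<0}P_{jl}v_j^sv_l\\
&\le\alpha V+\sum_{x_j,x_l<0}P_{jl}v_j^p\le\alpha V+V-S.
\end{align*}
The sum in the claim is therefore at most $(1-\theta)S+\theta(1+\alpha)V\le(1+\theta\alpha)V$.
\end{proof}

\noindent\textbf{Case 1:} $p\ge2-1/k$. This condition is equivalent to $s\alpha\ge1-s$. Let $g(t)=t^{s+1}+t^s$, and let $\ell$ be the tangent line to $g$ at $\alpha$. Since
\[
g''(t)=st^{s-2}\bigl((1+s)t-(1-s)\bigr),
\]
the function $g$ is concave on $[0,t_0]$ and convex on $[t_0,\infty)$, where $t_0=(1-s)/(1+s)\le\alpha$. Thus $g\ge\ell$ on $[t_0,\infty)$. Also
\[
\ell(0)=\alpha^s(1-s-s\alpha)\le0=g(0),
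\]
so concavity gives $g\ge\ell$ on $[0,t_0]$ too. As $\ell(0)\le0<g'(\alpha)$, the two claims yield
\[
(1+\alpha)V\ge\sum w_{ij}\ell(t_{ij})\ge\bigl(\ell(0)+\alpha g'(\alpha)\bigr)U=\alpha^s(1+\alpha)U.
\]
That is, $U\le(k-1)^sV$.

\smallskip
\noindent\textbf{Case 2:} $p<2-1/k$. For $0<\theta\le1$ and $t\geq 0$, the weighted AM--GM inequality gives
\[
t^{s+1}+\theta t^s\ge\left(\frac{t^{s+1}}{1-s}\right)^{1-s}\left(\frac{\theta t^s}{s}\right)^s=\frac{\theta^s\,t}{s^s(1-s)^{1-s}}.
\]
By the two claims, $U\le(k-1+\theta)\,\theta^{-s}s^s(1-s)^{1-s}\,V$. Take $\theta=1$ if $s\ge1/k$, and $\theta=(k-1)s/(1-s)$ if $s<1/k$. These choices give the second and third expressions for $\beta_p(k)$.
\end{proof}

The lemma is applied to the stochastic matrix of \cite[proof of Theorem 2.2]{EJK}, which originates in \cite{WEA}.

\begin{thm}\label{thm:sv}
Let $1<p<2$. Every graph $G$ satisfies $\kappa_p(G)\le\beta_p(\chi_{sv}(G))$. In particular, $\chi_{sv}(G)\ge1+\kappa_p(G)$, and
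\[
\chi_{sv}(G)\ge1+\kappa_p(G)^{\frac1{p-1}}\qquad\text{whenever }p\ge2-\frac1{\chi_{sv}(G)}.
\]
\end{thm}

\begin{proof}
Let $k=\chi_{sv}(G)$ and let $Q$ be the Gram matrix of a strict vector $k$-coloring. With $\circ$ denoting the entrywise product, $Q\circ A=-A/(k-1)$. Choose an orthonormal basis $z^1,\dots,z^n$ with $Az^i=\lambda_iz^i$, and set
\[
P_{ij}=(z^i\circ z^j)^\top Q(z^i\circ z^j)=(z^i)^\top\bigl(Q\circ z^j(z^j)^\top\bigr)z^i .
\]
The first formula shows that $P$ is symmetric and entrywise nonnegative. The second gives
\[
\sum_jP_{ij}=(z^i)^\top(Q\circ I)z^i=1,\qquad\sum_jP_{ij}\lambda_j=(z^i)^\top(Q\circ A)z^i=-\frac{\lambda_i}{k-1}.
\]
Now apply Lemma~\ref{lem:stoch} to the vectors $\pm(\lambda_1,\dots,\lambda_n)$.
\end{proof}

\section{Removing edge weights}\label{sec:weights}

From now on $p>1$, and $\norm{M}_p$ denotes the Schatten $p$-norm of a matrix. This norm is multiplicative under Kronecker products and is at most $\norm{M}_1$. We write $J$ for an all-ones matrix and $|M|$ for the \emph{entrywise} absolute value of $M$.

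A real symmetric matrix has the spectral decomposition $M=M_+-M_-$, and $\cE_p^\pm(M)=\norm{M_\pm}_p^p$. By the Lidskii--Mirsky inequality \cite[Chapters III and IV]{Bhatia}, the ordered eigenvalue vectors of symmetric matrices $M$ and $M'$ are at $\ell^p$-distance at most $\norm{M-M'}_p$. Hence
\begin{equation}\label{eq:lip}
\bigl|\,\norm{M_\pm}_p-\norm{M'_\pm}_p\bigr|\le\norm{M-M'}_p .
\end{equation}

Call a nonzero real symmetric matrix $W$ with zero diagonal a \emph{weight matrix}. Its entries may have either sign. Let $G_W$ be the graph whose edges are the pairs $uv$ with $W_{uv}\ne0$. Inequality \eqref{eq:lip} has two consequences for a weight matrix $W$. First, if $X\succeq0$ and $\norm{W-X}_p<\norm{X}_p$, then
\begin{equation}\label{eq:nearpsd}
\rho_p(W)\ge\left(\frac{\norm{X}_p}{\norm{W-X}_p}-1\right)^p .
\end{equation}
Second, $(W\otimes Z)_\pm=W_\pm\otimes Z$ for $Z\succeq0$. So, for symmetric matrices $M_t$ and nonzero matrices $Z_t\succeq0$,
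\begin{equation}\label{eq:tensor}
\norm{M_t-W\otimes Z_t}_p=o(\norm{Z_t}_p)\quad\Longrightarrow\quad\rho_p(M_t)\to\rho_p(W).
\end{equation}

\begin{thm}\label{thm:transfer}
Let $p>1$ be a non-integer, let $W$ be a weight matrix, and let $\eta>0$. There is an unweighted graph $G$ with a homomorphism to $G_W$ such that $|\rho_p(G)-\rho_p(W)|<\eta$.
\end{thm}

Colorings pull back along homomorphisms, so each of $\chi_v$, $\chi_{sv}$ and $\chi_{rv}$ is at most as large for $G$ as for $G_W$.

We need one lemma for each side of $p=2$. The first uses a variant of the Steiner frames of \cite{FMT}.

\begin{lem}\label{lem:plane}
Let $1<p<2$. For each prime $q$ there are a symmetric $\{0,\pm1\}$-matrix $H$ and a nonzero matrix $Z\succeq0$ such that, as $q\to\infty$, both $\norm{H-Z}_p$ and $\norm{\,|H|\,}_p$ are $o(\norm{Z}_p)$.
\end{lem}

\begin{proof}
Take a projective plane of order $q$. It has $\ell=q^2+q+1$ points and $\ell$ lines. For each line take the $h=2^{q+1}$ vectors in $\mathbb R^\ell$ that have entries $\pm1$ on the line and $0$ elsewhere. Let $Z$ be the Gram matrix of all these vectors. Obtain $H$ from $Z$ by replacing with zeros the $\ell$ diagonal blocks that correspond to single lines.

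Two distinct lines share exactly one point, so $|H|=(J_\ell-I_\ell)\otimes J_h$. The nonzero eigenvalues of $Z$ are $(q+1)h$ with multiplicity $\ell$. Those of $Z-H$ are $h$ with multiplicity $(q+1)\ell$. Therefore
\[
\frac{\norm{H-Z}_p}{\norm{Z}_p}=(q+1)^{\frac1p-1},\qquad
\frac{\norm{\,|H|\,}_p}{\norm{Z}_p}\le\frac{2\ell h}{(q+1)h\,\ell^{1/p}}=O\bigl(q^{1-\frac2p}\bigr).\qedhere
\]
\end{proof}

The second lemma is a positive definite form of the failure of the majorant property in Schatten classes, a phenomenon due to Peller \cite{Peller} and Simon \cite{Simon}. It is here that integer exponents are excluded.

\begin{lem}\label{lem:majorant}
If $p>2$ is not an integer, there is a real positive definite matrix $Z$ with $\norm{\,|Z|\,}_p<\norm{Z}_p$.
\end{lem}

\begin{proof}
Let $\ell=\lceil p\rceil+1$, so that $\binom p\ell<0$. Let $C$ be the adjacency matrix of the $\ell$-cycle, and obtain $C'$ by changing the weight of one edge to $-1$. Counting closed walks gives $\tr (C')^j=\tr C^j$ for $j<\ell$, and $\tr(C')^\ell=\tr C^\ell-4\ell$. For small $\varepsilon>0$ put $Z=I+\varepsilon C'$. Then $|Z|=I+\varepsilon C$, both matrices are positive definite, and the binomial series gives
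\[
\tr Z^p-\tr|Z|^p=-4\ell\binom p\ell\varepsilon^\ell+O(\varepsilon^{\ell+1})>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $W$ have order $n$.

\smallskip
\noindent\textbf{Case 1:} $1<p<2$. The function $\rho_p$ is continuous and invariant under positive scaling, so we may assume that $W$ has integer entries. Fix $t\geq 1$ with $2^{t-1}\ge\max|W_{ij}|$. For each $i,j$ choose a set $F_{ij}=F_{ji}\subseteq\{\pm1\}^t$ of $|W_{ij}|$ vectors, each having coordinate product equal to the sign of $W_{ij}$.

Take $H$ and $Z$ from Lemma~\ref{lem:plane}. The vertices of $G$ are the tuples $(i,u_1,\dots,u_t)$, where $1\le i\le n$ and each $u_s$ is a row index of $H$. Join $(i,u_1,\dots,u_t)$ to $(j,v_1,\dots,v_t)$ when
\[
(H_{u_1v_1},\dots,H_{u_tv_t})\in F_{ij}.
\]
Since $F_{ij}$ is empty when $W_{ij}=0$, this is a simple graph and the first coordinate is a homomorphism to $G_W$. The $(i,j)$ block of its adjacency matrix $A$ is
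\[
\sum_{f\in F_{ij}}\ \bigotimes_{s=1}^t\frac{|H|+f_sH}{2}.
\]
On expanding, we find that $A$ is the sum of $2^{-t}W\otimes H^{\otimes t}$ and $2^t-1$ further terms. Each further term is the Kronecker product of an $n\times n$ matrix independent of $q$ with $t$ factors from $\{H,|H|\}$, at least one of which is $|H|$. By Lemma~\ref{lem:plane},
\[
\norm{A-W\otimes2^{-t}Z^{\otimes t}}_p=o\bigl(\norm{Z}_p^t\bigr)\qquad(q\to\infty),
\]
and \eqref{eq:tensor} applies.

\smallskip
\noindent\textbf{Case 2:} $p>2$. Take $Z$ from Lemma~\ref{lem:majorant} and put
\[
M_t=W\otimes Z^{\otimes t}+|W|\otimes|Z|^{\otimes t}.
\]
This matrix is entrywise nonnegative, its graph has a homomorphism to $G_W$, and $\rho_p(M_t)\to\rho_p(W)$ by \eqref{eq:tensor}. After scaling, it is therefore enough to treat a matrix $W$ with entries in $[0,1]$.

Replace each vertex $i$ by $t$ copies, and join each copy of $i$ to each copy of $j$ independently with probability $W_{ij}$. The adjacency matrix is $W\otimes J_t+E$. The entries of $E$ above the diagonal are independent, have mean zero and lie in $[-1,1]$. Only closed walks on at most three vertices contribute to the expectation of $\tr E^4$, which is thus $O(t^3)$. For some outcome, then, $E$ has spectral radius $O(t^{3/4})$. Since $\tr E^2\le n^2t^2$, this outcome satisfies
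\[
\norm{E}_p^p=O\bigl(t^{\frac34(p-2)+2}\bigr)=o(t^p).
\]
As $\norm{J_t}_p=t$, we conclude by \eqref{eq:tensor}.
\end{proof}

\section{Vector chromatic number}\label{sec:vc}

By Theorems~\ref{thm:EJK} and~\ref{thm:sv}, for every $p>1$ the ratio $\kappa_p(G)$ is bounded by a function of $\chi_{sv}(G)$. The vector chromatic number behaves quite differently.

\begin{thm}\label{thm:vc}
Let $p>3/2$ be a non-integer. There is a constant $k=k(p)$ such that both $\cE_p^+(G)/\cE_p^-(G)$ and $\cE_p^-(G)/\cE_p^+(G)$ are unbounded on the graphs $G$ with $\chi_v(G)\le k$.
\end{thm}

We truncate a Kronecker power of a projector, and color the result by concatenating vectors. Colorings of this kind underlie the known separations of $\chi_v$ from $\chi$ \cite{KMS} and from $\chi_{sv}$ \cite{Sam}.

\begin{lem}\label{lem:amplify}
Let $p>1$ and $0<\alpha\le1$. Let $t_1,\dots,t_N$ be unit vectors with $\ip{t_u}{t_v}\le\alpha$ for $u\ne v$. Suppose that a real orthogonal projector of order $N$ can be written as
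\[
\Pi=\varepsilon I+B+C,
\]
where $\varepsilon>0$, the matrices $B$ and $C$ are symmetric with zero diagonal, and $B_{uv}\ne0$ only if $\ip{t_u}{t_v}\le-\alpha$. Suppose also that
\begin{equation}\label{eq:hyp}
\norm{C}_p+\norm{\varepsilon I}_p\le\tfrac1{20}\norm{\Pi}_p
\qquad\text{and}\qquad
(1+3\varepsilon)^p+3^p\varepsilon^{p-1}<2^{p\alpha/8}.
\end{equation}
Then $\rho_p(W)$ is unbounded on the weight matrices $W$ with $\chi_v(G_W)\le1+4/\alpha$.
\end{lem}

\begin{proof}
\setcounter{claim}{0}
Expand $\Pi^{\otimes n}=(\varepsilon I+B+C)^{\otimes n}$ into $3^n$ Kronecker products, and write $\Pi^{\otimes n}=W+E_1+E_2$ as follows. The matrix $E_1$ collects the terms with more than $\alpha n/8$ factors $\varepsilon I$. The matrix $E_2$ collects those remaining terms that have more than $n/4$ factors $C$. The matrix $W$ collects the rest.

\begin{claim}
$W$ has zero diagonal and $G_W$ has a vector $(1+4/\alpha)$-coloring.
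\end{claim}
\begin{proof}
Assign the unit vector $n^{-1/2}(t_{u_1}\oplus\dots\oplus t_{u_n})$ to the index $(u_1,\dots,u_n)$. Consider a term of $W$ with $j$ factors $\varepsilon I$ and $l$ factors $C$. At any nonzero entry of this term, the two assigned vectors have inner product at most
\[
\frac{j+\alpha l-\alpha(n-j-l)}{n}\le\frac{2j+2\alpha l}{n}-\alpha\le-\frac\alpha4.\qedhere
\]
\end{proof}

\begin{claim}
$\norm{E_1}_p+\norm{E_2}_p=o\bigl(\norm{\Pi}_p^n\bigr)$ as $n\to\infty$.
\end{claim}
\begin{proof}
The sum of the terms with exactly $j$ factors $\varepsilon I$ is the coefficient of $z^j$ in $(\Pi+(z-1)\varepsilon I)^{\otimes n}$. The rank of $\Pi$ is $\varepsilon N=\norm{\Pi}_p^p$. So, for complex $z$ with $|z|=2$,
\[
\norm{\Pi+(z-1)\varepsilon I}_p^p\le\varepsilon N(1+3\varepsilon)^p+N(3\varepsilon)^p=\mu^p\norm{\Pi}_p^p,
\]
where $\mu^p=(1+3\varepsilon)^p+3^p\varepsilon^{p-1}$. By Cauchy's estimate the coefficient has norm at most $2^{-j}\mu^n\norm{\Pi}_p^n$. Summing over $j>\alpha n/8$ gives
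\[
\norm{E_1}_p\le2\bigl(2^{-\alpha/8}\mu\bigr)^n\norm{\Pi}_p^n,
\]
and $2^{-\alpha/8}\mu<1$ by \eqref{eq:hyp}.

For $E_2$ we use the triangle inequality, together with $\norm{B}_p\le\norm{\Pi}_p+\norm{C}_p+\norm{\varepsilon I}_p$ and \eqref{eq:hyp}:
\[
\norm{E_2}_p\le16^{-n/4}\bigl(\norm{\varepsilon I}_p+\norm{B}_p+16\norm{C}_p\bigr)^n\le\left(\tfrac{37}{40}\right)^n\norm{\Pi}_p^n.\qedhere
\]
\end{proof}

Thus $W\ne0$ for large $n$, and \eqref{eq:nearpsd} with $X=\Pi^{\otimes n}$ shows that $\rho_p(W)\to\infty$.
\end{proof}

Two orthonormal bases of $\mathbb R^d$ are \emph{mutually unbiased} if every inner product between them is $\pm d^{-1/2}$. When $d$ is a power of $4$, there are $d/2+1$ pairwise mutually unbiased bases of $\mathbb R^d$ \cite{CS,CCKS}. Ihringer \cite{Ihr} used the associated graphs to separate the inertia bound from the Lov\'asz theta function.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
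Let $d$ be a large power of $4$, and take $\ell=d/2$ pairwise mutually unbiased bases of $\mathbb R^d$. Let $Q$ be the Gram matrix of their $N=\ell d$ vectors, and put $\alpha=d^{-1/2}$. Then $Q/\ell$ is a projector of rank $d$, and $Q=I+\alpha H$, where $H$ is a $\{0,\pm1\}$-matrix with $|H|=(J_\ell-I_\ell)\otimes J_d$. The matrix $|H|-H$ is nonzero only where $Q_{uv}=-\alpha$.

\smallskip
\noindent\textbf{Case 1:} $3/2<p<2$. Put
\[
\Pi=\frac Q\ell,\qquad\varepsilon=\frac1\ell,\qquad B=\frac\alpha\ell\bigl(H-|H|\bigr),\qquad C=\frac\alpha\ell|H|.
\]
Here $\norm{\Pi}_p=d^{1/p}$ and $\norm{C}_p\le\norm{C}_1\le2d^{1/2}$.

\smallskip
\noindent\textbf{Case 2:} $p>2$. Put
\[
\Pi=\frac JN,\qquad\varepsilon=\frac1N,\qquad B=\frac{|H|-H}{N},\qquad C=\frac{(J-|H|)-I+H}{N}.
\]
Here $\norm{\Pi}_p=1$. We have $\norm{J-|H|\,}_p=d\,\ell^{1/p}$ and $\norm{H}_p\le\alpha^{-1}(\norm{Q}_p+\norm{I}_p)\le2\ell d^{1/2+1/p}$. Hence
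\[
\norm{C}_p\le\ell^{\frac1p-1}+N^{\frac1p-1}+2d^{\frac1p-\frac12}.
\]

In both cases $\Pi=\varepsilon I+B+C$ and $\norm{C}_p=o(\norm{\Pi}_p)$ as $d\to\infty$. Moreover $\varepsilon=o(\alpha)$ and $\varepsilon^{p-1}=o(\alpha)$; in Case 1 the latter uses $p>3/2$. Since $\norm{\varepsilon I}_p^p=\varepsilon^{p-1}\norm{\Pi}_p^p$, both conditions in \eqref{eq:hyp} hold for large $d$. Fix such a $d$ and put $k=1+4\sqrt d$. Lemma~\ref{lem:amplify} provides weight matrices $W$ with $\chi_v(G_W)\le k$ and $\rho_p(W)$ arbitrarily large. Applying Theorem~\ref{thm:transfer} to $W$ and to $-W$ gives the required graphs.
\end{proof}

\section{Counterexamples below $p=2$}\label{sec:counter}

The range of exponents in Theorem~\ref{thm:sv} depends on the graph. We now show that no fixed $p<2$ works for all graphs, even for the largest of the three vector parameters.

\begin{thm}\label{thm:counter}
For each $1<p<2$ there are $\delta>0$ and graphs $G_n$ with $\chi_{rv}(G_n)\to\infty$ such that
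\[
\frac{\cE_p^+(G_n)}{\cE_p^-(G_n)}>\chi_{rv}(G_n)^{p-1+\delta}.
\]
The same statement holds with $\cE_p^+$ and $\cE_p^-$ interchanged.
\end{thm}

The weight matrices will be differences $X-Y$, where $X\succeq0$ and $Y$ is comparatively small. A third matrix $\Psi$ supplies the coloring.

\begin{lem}\label{lem:seed}
Let $1<p<2$. There are a real number $k\ge2$ and real symmetric matrices $X,Y,\Psi$ of the same order with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X\succeq0$, the matrix $\Psi$ is entrywise nonnegative with unit diagonal, and $X_{uv}=Y_{uv}$ whenever $\Psi_{uv}\ne0$.
\item $\Psi\succeq J/k$.
\item $\norm{X}_p^p>k^{p-1}\norm{Y}_p^p$.
\end{enumerate}
\end{lem}

\begin{proof}
\setcounter{claim}{0}
The construction has two parameters: a prime $q$, and an integer $m$ such that $\sqrt m$ is a positive multiple of $4$. We choose $q$ large in terms of $p$, and then $m$ large in terms of $q$.

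Let $\mathcal P$ consist of two copies of each point of the projective space $PG(3,q)$. Let $\mathcal B$ be the family of subsets of $\mathcal P$, called blocks, that correspond to planes. There are $D$ blocks and $2D$ points, each point lies in $r$ blocks, each block has $b$ points, and two distinct blocks share $c$ points, where
\[
D=q^3+q^2+q+1,\qquad r=q^2+q+1,\qquad b=2r,\qquad c=2(q+1).
\]
Note that $b$ and $c$ are even, $c\ge3$ and $b\ge2c$.

Let $\Omega$ be the multiplicative group of vectors in $\{\pm1\}^m$ with an even number of negative entries. Put $\Gamma=\Omega^{\mathcal P}$ and $N=|\Gamma|$. For $z=(z_{a,i})\in\Gamma$ and $a\in\mathcal P$, let $s_a(z)=\sum_{i=1}^mz_{a,i}$. For a block $B$, let $\iota_B\in\Gamma$ have entry $-1$ at $(a,i)$ exactly when $a\in B$.

All matrices are indexed by $\Gamma\times\mathcal B$. For $u=(y,B)$ and $v=(y',B')$ define
\[
X_{uv}=\frac1m\sum_{a\in B\cap B'}s_a(yy'),\qquad
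L_{uv}=\mathbf 1[y=y'],\qquad
R_{uv}=\mathbf 1[y\iota_B=y'\iota_{B'}],
\]
and put
\[
Y=c(L+R)+(b-2c)I .
\]

To define $\Psi$, we associate with each pair of blocks $B,B'$, possibly equal, a random element of $\Gamma$. First choose signs $(\sigma_a)_{a\in\mathcal P}$ by making the following choices independently:
\begin{itemize}
\item on $B\cap B'$, a uniformly random sign vector with sum zero;
\item on the symmetric difference of $B$ and $B'$, independent uniform signs;
\item on $\mathcal P\setminus(B\cup B')$, one common uniform sign.
\end{itemize}
Then, independently for each $a$, choose $(z_{a,i})_{i}$ uniformly among the vectors in $\{\pm1\}^m$ with sum $\sigma_a\sqrt m$. These vectors lie in $\Omega$, because $(m\pm\sqrt m)/2$ is even. Let $\nu_{BB'}=\nu_{B'B}$ be the distribution of $z$, and set
\[
T_{uv}=\nu_{BB'}(yy'),\qquad
\Psi=\frac12I+\frac14(L+R)+\frac{(c-1)m}4\,T,\qquad
k=\frac{4N}{(c-1)m}.
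\]
Since $N=2^{2D(m-1)}$, we have $k\ge2$.

\begin{claim}\label{cl:support}
Property \textup{(i)} holds.
\end{claim}
\begin{proof}
Assign to $(y,B)$ the vector with entries $y_{a,i}/\sqrt m$ for $a\in B$, and $0$ for $a\notin B$. Then $X$ is the Gram matrix of these vectors, so $X\succeq0$.

On the diagonal, $X_{uu}=b=Y_{uu}$. Suppose that $u\ne v$ and that $L_{uv}=1$ or $R_{uv}=1$. Then $B\ne B'$, and exactly one of these two equalities holds. In either case $yy'$ has entry $1$ at $(a,i)$ for all $a\in B\cap B'$. So $X_{uv}=c=Y_{uv}$.

If $T_{uv}\ne0$, then $X_{uv}=0$, since the signs on $B\cap B'$ have sum zero. By the preceding paragraph $u\ne v$ and $L_{uv}=R_{uv}=0$, so $Y_{uv}=0$. In particular $T$ has zero diagonal, and $\Psi$ has unit diagonal. Clearly $\Psi$ is entrywise nonnegative.
\end{proof}

\begin{claim}\label{cl:norms}
Property \textup{(iii)} holds for all large $q$, whatever the value of $m$.
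\end{claim}
\begin{proof}
The coordinates $y\mapsto y_{a,i}$ are distinct characters of $\Gamma$, hence orthogonal, and each point lies in $r$ blocks. So the nonzero eigenvalues of $X$ are $Nr/m$ with multiplicity $2Dm$. Each of $L$ and $R$ is, after a permutation of the indices, a direct sum of $N$ copies of $J_D$. Therefore
\[
\norm{X}_p=(2Dm)^{1/p}\,\frac{Nr}m,\qquad\norm{Y}_p\le N^{1/p}\bigl(2cD+bD^{1/p}\bigr).
\]
Using $N/m=(c-1)k/4$, we obtain
\[
\frac{\norm{X}_p}{k^{1-1/p}\norm{Y}_p}\ge\left(\frac{c-1}4\right)^{1-\frac1p}\frac{(2D)^{1/p}\,r}{2cD+bD^{1/p}}.
\]
The right-hand side does not depend on $m$. As $q\to\infty$ it has the order of
\[
\frac{q^{3+2/p}}{q^4+q^{2+3/p}}=\frac1{q^{1-2/p}+q^{1/p-1}},
\]
which tends to infinity because $1<p<2$.
\end{proof}

Fix such a $q$. For $0\le j\le m$, let $\phi_j$ be the mean of $z_1\cdots z_j$ over the vectors $z\in\{\pm1\}^m$ with sum $\sqrt m$. The corresponding mean over the vectors with sum $-\sqrt m$ is $(-1)^j\phi_j$.

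\begin{claim}\label{cl:slice}
We have $\phi_0=1$, $\phi_1=m^{-1/2}$, and $|\phi_j|=O(m^{-5/4})$ uniformly for $2\le j\le m/2$.
\end{claim}
\begin{proof}
The first two values are immediate. Averaging the square of the coordinate sum gives $m=m+m(m-1)\phi_2$, so $\phi_2=0$. By Parseval's identity and Stirling's formula,
\[
\sum_{j=0}^m\binom mj\phi_j^2=2^m\Big/\binom m{(m-\sqrt m)/2}=O(\sqrt m).
\]
For $3\le j\le m/2$ we have $\binom mj\ge\binom m3$, and hence $\phi_j^2=O(m^{-5/2})$.
\end{proof}

\begin{claim}\label{cl:psd}
Property \textup{(ii)} holds for all large $m$.
\end{claim}
\begin{proof}
The entries of $\Psi$, $L$, $R$, $T$ and $J$ depend only on $yy'$, $B$ and $B'$. The characters $\psi$ of $\Gamma$ block-diagonalize any such matrix $M$, and the $D\times D$ blocks are
\[
M^\psi(B,B')=\sum_{z\in\Gamma}M_{(1,B),(z,B')}\,\psi(z).
\]
We have $J^\psi=NJ_D$ if $\psi$ is trivial, and $J^\psi=0$ otherwise. Also $L^\psi=J_D$ and $R^\psi(B,B')=\psi(\iota_B)\psi(\iota_{B'})$. Let $e_+$ and $e_-$ be the indicator vectors of the blocks with $\psi(\iota_B)=1$ and $\psi(\iota_B)=-1$. Then
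\begin{equation}\label{eq:block}
\Psi^\psi=\frac12I+\frac12\bigl(e_+e_+^\top+e_-e_-^\top\bigr)+\frac{(c-1)m}4\,T^\psi .
\end{equation}

Every character has the form $\psi(z)=\prod_a\prod_{i\in S_a}z_{a,i}$ with $S_a\subseteq\{1,\dots,m\}$. Complementary sets give the same character of $\Omega$, so we may take $j_a:=|S_a|\le m/2$. By the definition of $\nu_{BB'}$,
\begin{equation}\label{eq:That}
T^\psi(B,B')=\Bigl(\prod_a\phi_{j_a}\Bigr)\,\mathbb E\prod_a\sigma_a^{j_a}.
\end{equation}
There are four cases.

\smallskip
\noindent\textbf{Case 1:} All $j_a$ are $0$. Then $\psi$ is trivial and $T^\psi=J_D$, so
\[
\Psi^\psi\succeq\frac{(c-1)m}4J_D=\frac1kJ^\psi .
\]

\noindent\textbf{Case 2:} One $j_a$ equals $1$ and the others are $0$. Since $\mathbb E\sigma_a=0$, we have $T^\psi=0$ and $\Psi^\psi\succeq0$.

\smallskip
\noindent\textbf{Case 3:} $j_a=j_{a'}=1$ for two points $a\ne a'$, and the others are $0$. By \eqref{eq:That},
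\[
mT^\psi(B,B')=\mathbb E\,\sigma_a\sigma_{a'}=
\begin{cases}
-1/(|B\cap B'|-1), & a,a'\in B\cap B',\\
1, & a,a'\notin B\cup B',\\
0, & \text{otherwise}.
\end{cases}
\]
Let $g$ be the indicator vector of the blocks containing both $a$ and $a'$, and $h$ that of the blocks containing neither. Then $e_+=g+h$, and
\[
mT^\psi=-\frac{gg^\top}{c-1}+hh^\top+\left(\frac1{c-1}-\frac1{b-1}\right)\operatorname{diag}(g).
\]
The last term is positive semidefinite, and $c-1\ge2$. So \eqref{eq:block} gives
\[
\Psi^\psi\succeq\frac12(g+h)(g+h)^\top-\frac14gg^\top+\frac12hh^\top=\frac14(g+2h)(g+2h)^\top\succeq0 .
\]

\noindent\textbf{Case 4:} Some $j_a$ is at least $2$, or at least three of the $j_a$ equal $1$. Since all $|\phi_j|\le1$, Claim~\ref{cl:slice} and \eqref{eq:That} show that every entry of $T^\psi$ is $O(m^{-5/4})$, uniformly in $\psi$. The last term of \eqref{eq:block} thus has spectral radius $O(cDm^{-1/4})$. This is at most $1/2$ for large $m$, and then $\Psi^\psi\succeq0$.

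\smallskip
Hence $\Psi^\psi\succeq J^\psi/k$ for every $\psi$.
\end{proof}

Claims~\ref{cl:support}, \ref{cl:norms} and~\ref{cl:psd} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $k,X,Y,\Psi$ from Lemma~\ref{lem:seed}, and put $\gamma=\norm{X}_p/\norm{Y}_p$. By (iii) there is $\delta>0$ with $\gamma^p>k^{p-1+\delta}$. Let
\[
W_n=X^{\otimes n}-Y^{\otimes n}.
\]
By (i), $W_n$ vanishes wherever $\Psi^{\otimes n}$ is nonzero, and in particular on the diagonal. It is nonzero because $\gamma>1$. By (ii), $\Psi^{\otimes n}\succeq J/k^n$. Therefore the matrix
\[
\frac{k^n\Psi^{\otimes n}-J}{k^n-1}
\]
is positive semidefinite with unit diagonal. All its entries are at least $-1/(k^n-1)$, with equality on the edges of $G_{W_n}$. It is thus the Gram matrix of a rigid vector $k^n$-coloring of $G_{W_n}$.

By \eqref{eq:nearpsd}, for large $n$,
\[
\rho_p(W_n)\ge(\gamma^n-1)^p>k^{n(p-1+\delta)} .
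\]
Theorem~\ref{thm:transfer} gives a graph $G_n$ with $\chi_{rv}(G_n)\le k^n$ and $\rho_p(G_n)>k^{n(p-1+\delta)}$. Theorem~\ref{thm:sv} then gives $\chi_{rv}(G_n)\ge1+\rho_p(G_n)\to\infty$. For the interchanged statement, use $-W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:EJK} and $\chi_{sv}\le\chi_{rv}$ give the ``if'' statements.

For $0\le p\le1$, the right-hand side of \eqref{eq:main} for $C_5$ exceeds $\sqrt5$, by the observation from \cite{ETZ} quoted in Section~\ref{sec:intro}. The unit vectors in the plane at angles $4\pi j/5$ form a rigid vector $\sqrt5$-coloring of $C_5$, so \eqref{eq:main} fails for $\chi_{rv}$. For $1<p<2$ it fails for $\chi_{rv}$ by Theorem~\ref{thm:counter}. In both ranges it consequently fails for the smaller parameters $\chi_{sv}$ and $\chi_v$. Finally, for non-integer $p>2$ it fails for $\chi_v$ by Theorem~\ref{thm:vc}.
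\end{proof}

\section{Conclusion}\label{sec:conc}

Together with \cite{ETZ} and \cite{EJK}, our results determine the exponents for which \eqref{eq:main} holds for all graphs, at each level of the hierarchy:
\[
\begin{array}{c|c|c|c}
f & \chi_v & \chi_{sv},\ \chi_{rv} & \xi_f,\ \chi_f,\ \chi\\ \hline
\text{exponents} & \{2,3,4,\dots\} & [2,\infty) & [0,\infty)
\end{array}
\]

Some quantitative questions remain open. For fixed $1<p<2$, the supremum of $\kappa_p(G)$ over graphs with $\chi_{sv}(G)\le k$ is at most $k-1$, and it exceeds $k^{p-1+\delta}$ for arbitrarily large $k$. We do not know its order of growth, nor whether the threshold $2-1/\chi_{sv}(G)$ in Theorem~\ref{thm:sv} is best possible. We also do not know whether $\kappa_p(G)$ is bounded by some function of $\chi_v(G)$ when $1<p\le3/2$.

\begin{thebibliography}{99}

\bibitem{AndoLin}
T.~Ando and M.~Lin, Proof of a conjectured lower bound on the chromatic number of a graph, \emph{Linear Algebra Appl.} 485 (2015), 480--484.

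\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{CCKS}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor and J.~J. Seidel, $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, \emph{Proc. London Math. Soc.} (3) 75 (1997), 436--480.

\bibitem{CS}
P.~J. Cameron and J.~J. Seidel, Quadratic forms over $GF(2)$, \emph{Indag. Math.} 35 (1973), 1--8.

\bibitem{CSZ}
G.~Coutinho, T.~J. Spier and S.~Zhang, Conic programming to understand sums of squares of eigenvalues of graphs, arXiv:2411.08184.

\bibitem{EJK}
C.~Elphick, A.~Jayarajan and M.~Rajesh Kannan, $p$-energy lower bounds for vector chromatic numbers, arXiv preprint, November 2026.

\bibitem{ETZ}
C.~Elphick, Q.~Tang and S.~Zhang, A spectral lower bound on chromatic numbers using $p$-energy, \emph{European J. Combin.}; arXiv:2504.01295.

\bibitem{FMT}
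M.~Fickus, D.~G. Mixon and J.~C. Tremain, Steiner equiangular tight frames, \emph{Linear Algebra Appl.} 436 (2012), 1014--1027.

\bibitem{Ihr}
F.~Ihringer, Ratio bound (Lov\'asz number) versus inertia bound, arXiv:2312.09524.

\bibitem{KMS}
D.~Karger, R.~Motwani and M.~Sudan, Approximate graph coloring by semidefinite programming, \emph{J. ACM} 45 (1998), 246--265.

\bibitem{Peller}
V.~V. Peller, Hankel operators of class $\mathfrak S_p$ and their applications (rational approximation, Gaussian processes, the problem of majorizing operators), \emph{Mat. Sb.} 113 (1980), 538--581.

\bibitem{Sam}
A.~Samorodnitsky, Extremal properties of solutions for Delsarte's linear program, manuscript, 1998.

\bibitem{Simon}
B.~Simon, Pointwise domination of matrices and comparison of $\mathcal I_p$ norms, \emph{Pacific J. Math.} 97 (1981), 471--475.

\bibitem{WEA}
P.~Wocjan, C.~Elphick and D.~Anekstein, More tales of Hoffman: bounds for the vector chromatic number of a graph, arXiv:1812.02613.

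\end{thebibliography}

\end{document}
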